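# An elementary construction of holomorphic families of long $\mathbb C^n$'s

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Forstnerič's theorem on holomorphic families of long $\mathbb C^n$'s with both standard and non-Stein fibres. The family is obtained by rescaling a single non-Runge Fatou–Bieberbach map. We construct that map from scratch, using the maximum principle and one Laurent polynomial. No Andersén–Lempert theory is used.

## 1. Introduction

A *long $\mathbb C^n$* is a complex manifold that is the union of an increasing sequence of open subsets biholomorphic to $\mathbb C^n$.

**Theorem.** *Let $n>1$ and let $S$ be a Stein manifold. Let $A=\bigcup_j A_j$ and $B=\bigcup_j B_j$ be finite or countable unions of closed complex subvarieties of $S$, with $A\cap B=\emptyset$. Then there are a complex manifold $X$ and a surjective holomorphic submersion $\pi\colon X\to S$ such that*

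1. *$X_s=\pi^{-1}(s)$ is a long $\mathbb C^n$ for every $s\in S$;*
2. *$X_s$ is biholomorphic to $\mathbb C^n$ for every $s\in A$;*
3. *$X_s$ is not holomorphically convex, hence not Stein, for every $s\in B$.*

When the $B_j$ are points, this is Forstnerič's theorem [F, Theorem 1.1]. Whether $B$ may be a countable union of subvarieties is asked in [F, §1]. Our proof gives this at no extra cost.

### Previous proofs

Wold constructed the first non-Runge Fatou–Bieberbach domain [W1]. He then used it, following Fornæss's direct-limit method [Fo], to construct a non-Stein long $\mathbb C^2$ [W2].

The proof in [W1] starts from Stolzenberg's pair of totally real discs [St] and shows that their union is holomorphically convex in $\mathbb C^*\times\mathbb C$. It then shrinks the discs by an automorphism. This step uses holomorphic approximation of totally real isotopies, Varolin's density property for $\mathbb C^*\times\mathbb C$ [V], and the Andersén–Lempert–Forstnerič–Rosay theorem [AL, FR].

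Forstnerič [F] takes these results as input and applies Andersén–Lempert theory twice more. The first application produces entire curves of automorphisms with approximately prescribed values, at each step of an induction. The second identifies the fibres over $A$ with $\mathbb C^n$.

The later constructions known to me use the same machinery. These include the long $\mathbb C^n$'s without nonconstant holomorphic functions of Boc Thaler and Forstnerič [BF], and the 2026 generalization of Wold's domain by Huang, Kutzschebauch and Rong [HKR].

### What is new

The proof below uses none of these results. It makes three simplifications.

* **The non-Runge domain is given by a formula.** We replace Stolzenberg's discs by two thin tubes adapted to two branches of $\log z$. The single automorphism (4) below then does all the shrinking. No isotopy is needed, and no set has to be proved holomorphically convex.
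* **There is no inductive construction.** One map $\varphi$, repeated at every step, already gives a non-Stein limit.
* **The parameter enters only through $\varphi(tx)/t$.** At $t=0$ this map is linear. So over $A$ the exhaustion is eventually constant, and conclusion 2 is immediate.

Several ideas are borrowed. The plan of placing, inside a copy of $\mathbb C^2$ in $\mathbb C^*\times\mathbb C$, a compact set whose hull meets $\{z=0\}$ is Wold's. The use of two families of discs, each covering a gap in the boundary of the other, is Stolzenberg's. Detecting non-Steinness by escaping hulls goes back to [Fo]. Lemma 1 is the classical basin construction; see [RR]. The rescaling $\varphi(tx)/t$ is a standard device, familiar from [AL]. A real isotopy from the identity to a Fatou–Bieberbach map is used in [FS] to construct non-tame families of Stein structures.

### Tools

Beyond basic complex analysis, we use two textbook facts, once each.

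**(R) Hartogs–Rosenthal and Runge.** *Let $\Gamma\subset\mathbb C^*$ be a compact set of area zero such that every bounded component of $\mathbb C\setminus\Gamma$ contains $0$. Then every continuous function on $\Gamma$ is a uniform limit of polynomials in $z$ and $1/z$.*

Indeed, since $\Gamma$ has area zero, rational functions with poles off $\Gamma$ are dense in $C(\Gamma)$ [G, Chapter II, §8]. Runge's theorem moves the poles to $0$ and $\infty$.

**(C) Cartan's extension theorem** [GR, Chapter VIII]. *A holomorphic function on a closed complex subvariety of a Stein manifold extends holomorphically to the whole manifold.*

## 2. A non-Runge copy of $\mathbb C^2$

**Lemma 1.** *There is a domain $D\subset\mathbb C^*\times\mathbb C$ that contains $(1,0)$ and is biholomorphic to $\mathbb C^2$.*

*Proof.* The map
$$F(z,w)=(ze^{-v},\,v),\qquad v=\tfrac12(z-1+w),$$
is an automorphism of $\mathbb C^*\times\mathbb C$ fixing $(1,0)$. Its derivative there is $L=\frac12\begin{pmatrix}1&-1\\1&1\end{pmatrix}$, and $\sqrt2\,L$ is unitary.

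Use the coordinate $x=(z-1,w)$. On a small ball $V$ about $x=0$ we have $|F(x)|\le\frac34|x|$ and $|F(x)-Lx|\le M|x|^2$ for some $M$. The iterates of $F$ therefore satisfy
$$|L^{-k-1}F^{k+1}(x)-L^{-k}F^k(x)|\le \sqrt2\,M\Big(\frac{9\sqrt2}{16}\Big)^k|x|^2,\qquad x\in V.$$
Since $9\sqrt2<16$, the limit $\psi=\lim L^{-k}F^k$ exists locally uniformly on the increasing union $D=\bigcup_k F^{-k}(V)$. It satisfies $\psi(0)=0$, $\psi'(0)=I$ and $\psi=L^{-k}\circ\psi\circ F^k$.

Shrinking $V$ does not change $D$, so we may assume that $\psi$ is injective on $V$. Then $\psi$ maps $F^{-k}(V)$ injectively onto $L^{-k}\psi(V)$, and these images cover $\mathbb C^2$. Hence $\psi\colon D\to\mathbb C^2$ is biholomorphic. ∎

The next statement is due to Wold [W1]; we give a new proof.

**Lemma 2.** *There are a domain $\Omega\subset\mathbb C^*\times\mathbb C$ biholomorphic to $\mathbb C^2$ and a compact set $K\subset\Omega$ such that*
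$$|f(0,0)|\le\max_K|f|\qquad\text{for all }f\in\mathcal O(\mathbb C^2).\tag{1}$$

*Proof.* Take $D$ from Lemma 1, and fix $\varepsilon>0$ so small that
$$(e^u,v)\in D\qquad\text{whenever }|u|,|v|\le22\varepsilon.\tag{2}$$

**Step 1: two circles and two logarithms.** Let
$$\Delta_1=\{|z+1|\le2\},\qquad \Delta_2=\{|z-1|\le2\}.$$
Each boundary circle passes through the centre of the other, and the two circles meet at $\pm i\sqrt3$. Put
$$\gamma_1=\partial\Delta_1\setminus\{1\},\qquad\gamma_2=\partial\Delta_2\setminus\{-1\}.$$
Let $\ell_1$ be the branch of $\log z$ on $\gamma_1$ with imaginary part in $(0,2\pi)$. Let $\ell_2$ be the branch on $\gamma_2$ with imaginary part in $(-\pi,\pi)$. Choose a polynomial $p$ with
$$p(1)=p(-1)=p(i\sqrt3)=0,\qquad p(-i\sqrt3)=-2\pi i.$$
Then $p=\ell_2-\ell_1$ at both crossing points. Each $\gamma_j$ is closed in $\gamma_1\cup\gamma_2$, so
$$g=-\ell_1\ \text{ on }\gamma_1,\qquad g=p-\ell_2\ \text{ on }\gamma_2\tag{3}$$
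defines a continuous function on $\gamma_1\cup\gamma_2$.

**Step 2: the compact set.** Consider the compact tubes
$$E_1=\{(z,w):z\in\Delta_1,\ |w|\le\varepsilon\},$$
$$E_2=\{(z,w):z\in\Delta_2,\ |w-p(z)|\le\varepsilon|e^z|\}.$$
Let $E=E_1\cup E_2$, and define compact sets
$$K_j=\{(z,w)\in E_j:z\in\partial\Delta_j\}\setminus\operatorname{int}E,\qquad K=K_1\cup K_2.$$
Since $p(\pm1)=0$ and $e^{-1}<1<e$, the slice of $E_1$ over $z=1$ lies in $\operatorname{int}E_2$, and the slice of $E_2$ over $z=-1$ lies in $\operatorname{int}E_1$. Therefore $K_j\subset\gamma_j\times\mathbb C$.

Let $f$ be a nonconstant entire function. Each $E_j$ is a union of holomorphic graphs over $\Delta_j$, namely $w=c$ for $j=1$ and $w=p(z)+ce^z$ for $j=2$, with $|c|\le\varepsilon$. By the maximum principle on these graphs, $\max_E|f|$ is attained at a point of some $E_j$ lying over $\partial\Delta_j$. By the maximum principle in $\mathbb C^2$, this point is not in $\operatorname{int}E$. So it lies in $K$. As $(0,0)\in E$, this proves (1).

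**Step 3: moving $K$ into $D$.** Let $\Gamma\subset\gamma_1\cup\gamma_2$ be the projection of $K$ to the $z$-plane. It is compact and has area zero.

The two circles cut the plane into a lens containing $0$, two crescents, and an unbounded region. Every component of $\mathbb C\setminus\Gamma$ contains one of these four regions. The crescents are joined to the lens through the points $\pm1\notin\Gamma$. Hence every bounded component of $\mathbb C\setminus\Gamma$ contains $0$.

By (R), there is a Laurent polynomial $h$ with $|h-g|<\varepsilon$ on $\Gamma$. For $\delta>0$ put
$$G(z,w)=\big(z\,e^{h(z)-w},\ \delta\,(w-h(z))\big).\tag{4}$$
This is an automorphism of $\mathbb C^*\times\mathbb C$: it is $(z,w)\mapsto(z,w-h(z))$ followed by $(z,w)\mapsto(ze^{-w},\delta w)$. By (3), its first coordinate on $K$ equals $e^u$, where
$$u=(h-g)(z)-w\ \text{ on }K_1,\qquad u=(h-g)(z)-(w-p(z))\ \text{ on }K_2.$$
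Since $\operatorname{Re}z\le3$ on $\Delta_2$, in both cases $|u|\le\varepsilon+e^3\varepsilon<22\varepsilon$.

Choose $\delta$ so small that the second coordinate of $G$ has modulus at most $\varepsilon$ on $K$. Then $G(K)\subset D$ by (2), and we take $\Omega=G^{-1}(D)$. ∎

## 3. Proof of the Theorem

**The map.** Take $\Omega$ and $K$ from Lemma 2, and a biholomorphism $\theta\colon\mathbb C^n\to\Omega\times\mathbb C^{n-2}$. Choose a closed ball $P$ centred at $0$ with $\theta(P)\supset K\times\{0\}$. Put
$$\varphi=R\,(\theta-\theta(0)),\qquad q=-R\,\theta(0),$$
where $R>0$ is so large that $P\subset\varphi(P)$. Then $\varphi$ is biholomorphic onto its image and $\varphi(0)=0$. Since $\theta$ omits the origin and (1) holds, we have
$$q\notin\varphi(\mathbb C^n),\qquad |f(q)|\le\max_{\varphi(P)}|f|\quad\text{for all }f\in\mathcal O(\mathbb C^n).\tag{5}$$

Define
$$\varphi_t(x)=\varphi(tx)/t\quad(t\in\mathbb C^*),\qquad\varphi_0(x)=\varphi'(0)x.$$
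Because $\varphi(0)=0$, this is holomorphic in $(t,x)\in\mathbb C\times\mathbb C^n$. Each $\varphi_t$ is biholomorphic onto its image, $\varphi_1=\varphi$, and $\varphi_0$ is a linear automorphism.

**The family.** Index the $A_j$ and $B_j$ by $j\ge1$, adding empty sets if necessary. For each $k$, the closed subvarieties $A_1\cup\dots\cup A_k$ and $B_1\cup\dots\cup B_k$ are disjoint. By (C), there is $t_k\in\mathcal O(S)$ equal to $0$ on the first and to $1$ on the second. Let $X$ be the direct limit of the open holomorphic embeddings
$$\Phi_k\colon S\times\mathbb C^n\to S\times\mathbb C^n,\qquad\Phi_k(s,x)=\big(s,\varphi_{t_k(s)}(x)\big).\tag{6}$$
Thus $X$ is the increasing union of the images of open embeddings $\iota_k\colon S\times\mathbb C^n\to X$ satisfying $\iota_k=\iota_{k+1}\circ\Phi_k$. An increasing union of a sequence of open, Hausdorff, second countable subspaces is Hausdorff and second countable. So $X$ is a complex manifold. The formula $\pi(\iota_k(s,x))=s$ defines a surjective holomorphic submersion.

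**The fibres.** Fix $s\in S$, and write $\alpha_k=\iota_k(s,\cdot)$ and $U_k=\alpha_k(\mathbb C^n)$. Then
$$\alpha_k=\alpha_{k+1}\circ\varphi_{t_k(s)},$$
and $X_s$ is the increasing union of the open sets $U_k\cong\mathbb C^n$. This proves conclusion 1.

Let $s\in A_m$. For $k\ge m$ the map $\varphi_{t_k(s)}=\varphi_0$ is onto, so $U_{k+1}=U_k$. Hence $X_s=U_m\cong\mathbb C^n$. This proves conclusion 2.

Let $s\in B_m$. For $k\ge m$ we have $\alpha_k=\alpha_{k+1}\circ\varphi$. Since $P\subset\varphi(P)$,
$$\alpha_{k+1}(P)\subset\alpha_{k+1}(\varphi(P))=\alpha_k(P)\subset\dots\subset\alpha_m(P).$$
For any $f\in\mathcal O(X_s)$, applying (5) to $f\circ\alpha_{k+1}$ gives
$$|f(\alpha_{k+1}(q))|\le\max_{\alpha_m(P)}|f|.$$
So the $\mathcal O(X_s)$-hull of the compact set $\alpha_m(P)$ contains $\alpha_{k+1}(q)$ for every $k\ge m$. By (5), this point lies outside $U_k=\alpha_{k+1}(\varphi(\mathbb C^n))$. The hull is therefore contained in no $U_k$, so it is not compact. This proves conclusion 3. ∎

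## 4. Remark: prescribing the fibre over $B$

The same construction makes all fibres over $B$ biholomorphic to any given long $\mathbb C^n$, say $Y=\bigcup_kY_k$. Choose biholomorphisms $\beta_k\colon\mathbb C^n\to Y_k$ that all send $0$ to the same point of $Y_1$. At the $k$-th step of (6), use $\beta_{k+1}^{-1}\circ\beta_k$ in place of $\varphi$.

Over a point of $A$ the transition maps are eventually linear automorphisms, so the fibre is $\mathbb C^n$. Over a point of $B$ they are eventually those of $Y$, so the fibre is $Y$. If $Y$ is the long $\mathbb C^n$ without nonconstant plurisubharmonic functions from [BF, Theorem 1.1], this recovers the theorem on families stated in the introduction of [BF].

If instead $S=\mathbb C$ and $t_k(s)=s$ for all $k$, then for $s\neq0$ the dilation $x\mapsto sx$ conjugates the whole sequence of transition maps to that of $Y$. Thus every long $\mathbb C^n$, $Y$, occurs in a holomorphic family over $\mathbb C$ with $X_0\cong\mathbb C^n$ and $X_s\cong Y$ for all $s\ne0$.

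## References

[AL] E. Andersén and L. Lempert, *On the group of holomorphic automorphisms of $\mathbb C^n$*, Invent. Math. 110 (1992), 371–388.

[BF] L. Boc Thaler and F. Forstnerič, *A long $\mathbb C^2$ without holomorphic functions*, Anal. PDE 9 (2016), 2031–2050.

[Fo] J. E. Fornæss, *An increasing sequence of Stein manifolds whose limit is not Stein*, Math. Ann. 223 (1976), 275–277.

[F] F. Forstnerič, *Holomorphic families of long $\mathbb C^2$'s*, Proc. Amer. Math. Soc. 140 (2012), 2383–2389; arXiv:1101.3299.

[FR] F. Forstnerič and J.-P. Rosay, *Approximation of biholomorphic mappings by automorphisms of $\mathbb C^n$*, Invent. Math. 112 (1993), 323–349.

[FS] F. Forstnerič and Á. E. Sigurðardóttir, *The Oka principle for tame families of Stein manifolds*, arXiv:2510.25887.

[G] T. W. Gamelin, *Uniform Algebras*, Prentice-Hall, 1969.

[GR] R. C. Gunning and H. Rossi, *Analytic Functions of Several Complex Variables*, Prentice-Hall, 1965.

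[HKR] G. Huang, F. Kutzschebauch and F. Rong, *Non-Runge Fatou–Bieberbach domains in Stein manifolds with the density property and non-tame families of Stein structures*, arXiv:2603.04903.

[RR] J.-P. Rosay and W. Rudin, *Holomorphic maps from $\mathbb C^n$ to $\mathbb C^n$*, Trans. Amer. Math. Soc. 310 (1988), 47–86.

[St] G. Stolzenberg, *On the analytic part of a Runge variety*, Math. Ann. 164 (1966), 286–290.

[V] D. Varolin, *The density property for complex manifolds and geometric structures*, J. Geom. Anal. 11 (2001), 135–160.

[W1] E. F. Wold, *A Fatou–Bieberbach domain in $\mathbb C^2$ which is not Runge*, Math. Ann. 340 (2008), 775–780.

[W2] E. F. Wold, *A long $\mathbb C^2$ which is not Stein*, Ark. Mat. 48 (2010), 207–210.
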